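# Positional order and power-law elastic anomalies at Ising transitions in media with vanishing thermal expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Ising transitions in elastic media whose order parameter couples only to the square of the strain, so that the thermal expansion vanishes. The one-loop theory of Mukherjee and Basu predicts that in two dimensions the elastic moduli diverge at the critical point, and that the displacement variance grows with the system size $L$ as $(\ln L)^{2/3}$. We treat the same models nonperturbatively. We prove that the variance grows as $\ln L$, even at the critical point, and we find the exact stability threshold. The anomaly that does occur is a power law. For weak selective coupling, in any dimension $d\ge2$, we prove that the moduli jump if and only if the order parameter does. At a continuous transition they have the critical exponents $\beta$ and $1/\delta$ of the order parameter, and the ratio of stress to strain $\varepsilon$ is lowered by $|\varepsilon|^{2/\delta+o(1)}$. A sheet with purely dilational coupling is solved exactly at any coupling strength, and has the exponents $1/8$, $1/15$ and $2/15$.

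## I. Introduction

A two-dimensional (2D) harmonic solid has quasi-long-range positional order (QLRO): its displacement variance grows as $\ln L$. Near a critical point, an order parameter living in the solid is correlated over long distances and can alter the elasticity. The usual coupling is linear in the strain. Its effects include first order transitions, elastic instabilities and corrections to Hooke's law [1,2].

In a medium with zero thermal expansion (ZTE) the linear coupling is absent. Mukherjee and Basu [3,4] studied the remaining couplings, which are quadratic in the strain, by a one-loop renormalization group. At the 2D critical point they obtained moduli growing as $[\ln(1/q)]^{1/3}$ and a variance growing as $(\ln L)^{2/3}$. Above a threshold in the selectivity, that is, in the coupling odd in the order parameter, they obtained a loss of order beyond a finite size. They also proposed a one-to-one correspondence between the order of the transition and the elastic anomaly. We know of no later work that tests these conclusions.

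Two other lines of work bear on the problem. Scaling arguments suggest that a linear response coefficient inherits the singularities of the energy or of the order parameter. This has been argued for resistivities [5,6] and for dielectric constants, with the squared electric field acting as a thermodynamic field [7]. On the rigorous side, scalar gradient fields with fluctuating spring constants can show phase coexistence [8] and obey correlation inequalities [9]. Their ergodic states at zero imposed strain have Gaussian scaling limits [10,11]. These theorems do not say how the stiffness behaves as a critical point is approached.

In this paper we determine the positional order of the ZTE models, correcting Refs. [3,4], and prove a quantitative form of the proposed correspondence. The difficulty is that the modulus is a nonlocal function of the spins. The strain might concentrate on, or avoid, exactly those spins that respond near the critical point. We show that it does neither, without assuming any rate of decay of correlations.

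Section II summarizes the results, and Sec. III defines the models. Section IV treats the Gaussian theory at fixed spins. Section V determines the positional order and solves the dilational model. Section VI proves the main theorem, and Sec. VII draws the correspondence from it. We conclude in Sec. VIII. The appendices contain a glossary and the technical proofs.

## II. Summary of the technical results

Below, $x\asymp y$ means that $x/y$ lies between two positive constants.

### A. Results in two dimensions

The Landau-Ginzburg theory of Ref. [3] has two selectivity ratios $\Gamma_1,\Gamma_2$, defined in Sec. III. If $\Gamma_1<4$ and $\Gamma_2<2$, then
$$\langle {\bf u}^2\rangle\asymp\ln L$$
at every temperature. If either ratio exceeds its threshold, the partition function diverges already in a finite system (Theorem 1). On the lattice we also obtain the amplitude of the logarithm (Theorem 3).

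Let $Y$ be the modulus for any fixed type of strain, $m$ the order parameter, and $\sigma$ the stress. For weak selective coupling, near and at a continuous transition,
$$\Delta Y=(\Delta m)^{1+o(1)},\qquad \sigma/\varepsilon=Y_c-|\varepsilon|^{2/\delta+o(1)} \tag{1}$$
(Theorem 4). With the 2D Ising exponents, the modulus has cusps $|T-T_c|^{1/8}$ along the coexistence curve and $|h-h_c|^{1/15}$ along the critical isotherm. The correction to Hooke's law has exponent $2/15$.

If only the bulk modulus depends on the spins, we derive these three exponents with no assumption on the transition (Theorem 2). If the shear modulus also depends on them, the existence of a critical point and the values of $\beta,\delta$ are inputs, as in Ref. [3].

### B. Results in three dimensions

The thresholds are the same, and below them the positional order is long-ranged. Equation (1) still holds. With the Ising values [12], the three exponents are $\beta\approx0.326$, $1/\delta\approx0.209$ and $2/\delta\approx0.418$. Thus the critical elasticity is anomalous in 3D as well, where Ref. [3] found no anomaly on the stable side.

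## III. Free energy and lattice models

The functional of Ref. [3], with a field $h$ added, is
$$\mathcal F=\int d^dx\Big[\frac r2\phi^2+\frac12(\nabla\phi)^2+v\phi^4-h\phi+\frac12\sum_{a=T,L}\kappa_a(\phi)(\nabla_iu^a_j)^2\Big], \tag{2}$$
$$\kappa_T=2(\mu+\bar g_1\phi+g_1\phi^2),\qquad \kappa_L=\tilde\lambda+2\bar g_2\phi+2g_2\phi^2 .$$
Here ${\bf u}^T,{\bf u}^L$ are the transverse and longitudinal displacements, and $v,\mu,\tilde\lambda,g_1,g_2>0$. The fields live in a periodic box, with wavevectors $|q|<\Lambda$, and ${\bf u}$ has zero mean. The selectivity ratios are $\Gamma_1=\bar g_1^2/(\mu g_1)$ and $\Gamma_2=\bar g_2^2/(\tilde\lambda g_2)$.

The microscopic models live on a periodic lattice of $N=L^d$ sites, with $L$ a power of two. Each site carries a spin $S_x=\pm1$ and a displacement ${\bf u}_x$, with $\sum_x{\bf u}_x=0$. Under an imposed uniform strain $\xi$ the local strain is $\mathsf e_x=\xi+(Du)_x$. We allow two choices.

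* **Spring network.** Here $(Du)_{ij}=u_j(x+\hat i)-u_j(x)$ and $|\mathsf e|^2=K\mathsf e_{ij}\mathsf e_{ij}$.
* **Lamé lattice.** Here $(Du)_{ii}=u_i(x)-u_i(x-\hat i)$. For $i\ne j$, $(Du)_{ij}=\frac12[u_i(x+\hat j)-u_i(x)+u_j(x+\hat i)-u_j(x)]$. The norm is $|\mathsf e|^2=2\mu\,\mathsf e_{ij}\mathsf e_{ij}+\lambda({\rm tr}\,\mathsf e)^2$, assumed positive definite.

Scalar products of strains refer to these norms. In both cases the Fourier symbol satisfies $|\hat D(q)v|\asymp|q||v|$. The Hamiltonian is
$$\frac{\mathcal H}T=-J\sum_{\langle xy\rangle}S_xS_y-h\sum_xS_x+\frac1{2T}\sum_x\mathsf e_x\cdot(1+b_x)\mathsf e_x ,\qquad J\ge0. \tag{3}$$
The symmetric operator $b_x$ is a fixed function of $S_x$ and its nearest neighbors, with $\|b_x\|\le\gamma<1$. The free energy is even in $\xi$, which is the ZTE property.

Write $b_x$ as a polynomial of degree at most one in each spin, and put $\partial_y=\partial/\partial S_y$. We call the coupling *selective* if, for all spins in $[-1,1]$,
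$$\partial_yb_x\ge0,\qquad \partial_xb_x\ge\gamma_1>0,\qquad \partial_y\partial_zb_x\le0 . \tag{4}$$
In words, the $+$ state is the stiffer one. One example is $b_x=S_x\mathsf B$ with $\mathsf B>0$. The microscopic Hamiltonian of Ref. [3] is the spring network with $b=\bar\gamma(S_x+S_y)-\gamma'S_xS_y$ on the bond $xy$. It is selective when $\bar\gamma>\gamma'\ge0$. Negative $\bar\gamma$ is covered by reversing all spins.

An overbar on a field denotes its spatial average, and $\langle\cdot\rangle$ is the thermal average at $\xi=0$. Constants $C,c$ are independent of $L$ and may change from line to line. Infinite-volume limits are taken along any sequence of sizes on which the free energies, and the spin distribution at the point under study, converge. Such sequences exist by compactness.

## IV. Gaussian theory at fixed spins

Let $\Pi$ be the orthogonal projection onto strain fields of the form $Du$. At fixed spins the energy is minimized by the strain $E$ that solves
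$$E=\xi-\Pi bE . \tag{5}$$
The minimum is $\frac N2\,\xi\cdot\mathsf C(S)\xi$, where $\mathsf C(S)\xi=\xi+\overline{bE}$. From now on $\xi$ is a fixed unit strain, $Y(S)=\xi\cdot\mathsf C(S)\xi$, and the imposed strain is $\varepsilon\xi$. Integrating over ${\bf u}$ leaves the spin weight
$$\exp\Big[J\sum S_xS_y+h\sum S_x+\mathcal W(S)-sNY(S)\Big],\qquad s=\frac{\varepsilon^2}{2T}, \tag{6}$$
with $\mathcal W=-\frac12\ln\det[D^\dagger(1+b)D]$. The thermodynamic modulus is therefore $Y=\langle Y(S)\rangle$.

Consider two configurations $S,S'$, with strains $E,E'$, and put $\Delta b=b'-b$. Using each strain as a trial field for the other configuration gives
$$\overline{E'\cdot\Delta b\,E'}\le Y(S')-Y(S)\le\overline{E\cdot\Delta b\,E}. \tag{7}$$
The upper bound exceeds the middle term by exactly $\overline{(E'-E)\cdot(1+b')(E'-E)}$. Equation (5) gives $E'-E=-(1+\Pi b')^{-1}\Pi\,\Delta b\,E$. Hence
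$$|Y(S')-Y(S)|\le C\,\overline{|E|^2\,{\bf 1}_{\Delta b\ne0}} . \tag{8}$$

**Lemma 1.** *For selective coupling, the spin distribution $P$ at zero strain satisfies the FKG lattice condition.*

*Proof.* Let $\mathcal G=D[D^\dagger(1+b)D]^{-1}D^\dagger\ge0$. For $y\neq z$,
$$\partial_y\partial_z\mathcal W=\tfrac12{\rm Tr}\,(\mathcal G\,\partial_yb\,\mathcal G\,\partial_zb)-\tfrac12{\rm Tr}\,(\mathcal G\,\partial_y\partial_zb)\ge0,$$
because the trace of a product of two nonnegative operators is nonnegative. The exchange term contributes $J\ge0$ or zero. ∎

This extends the scalar inequality of Ref. [9] to elasticity. We use three standard consequences [13]:

* Increasing functions of the spins are positively correlated.
* Multiplying $P$ by a positive increasing function raises the mean of every increasing function. A decreasing factor lowers it.
* For $h<h'$, the distributions $P_h,P_{h'}$ can be coupled so that $S_x\le S'_x$ for all $x$.

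## V. Anharmonic theory

### A. Positional order and the stability threshold

**Theorem 1.** *Consider (2) in $d\ge2$. If $\Gamma_1<4$ and $\Gamma_2<2$, then for each polarization and each $q\ne0$,*
$$\frac{T}{\langle\kappa_a(\phi)\rangle\,q^2}\le\langle|u^a_q|^2\rangle\le\frac{T}{\kappa_a^{\min}q^2}, \tag{9}$$
*where $\kappa_T^{\min}=2\mu(1-\Gamma_1/4)$ and $\kappa_L^{\min}=\tilde\lambda(1-\Gamma_2/2)$. The average $\langle\kappa_a\rangle$ is bounded uniformly in $L$, and uniformly for bounded $r,h,T$. If $\Gamma_1>4$ or $\Gamma_2>2$, the partition function is infinite in every box that contains a nonzero mode.*

*Proof.* At fixed $\phi$, the field ${\bf u}^a$ is Gaussian with covariance $T\mathcal A^{-1}$. Here $\mathcal A\ge\kappa_a^{\min}(-\nabla^2)$, which gives the upper bound, as in the usual Gaussian comparison for anharmonic crystals [14]. The diagonal element of $\mathcal A$ in a plane wave is $q^2\overline{\kappa_a(\phi)}$. The inequality $(\mathcal A^{-1})_{qq}\ge1/\mathcal A_{qq}$, followed by Jensen's inequality, gives the lower bound.

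To bound $\langle\kappa_a\rangle$, let $n_\Lambda\le C$ be the number of modes of $\phi$ per unit volume. Equipartition for $\phi$ and for ${\bf u}$ gives
$$\langle r\phi^2+(\nabla\phi)^2+4v\phi^4-h\phi\rangle+\tfrac12\sum_a\langle\phi\kappa_a'(\phi)(\nabla u^a)^2\rangle=Tn_\Lambda,$$
$$\sum_a\langle\kappa_a(\phi)(\nabla u^a)^2\rangle\le dTn_\Lambda .$$
Each $\kappa_a$ is a strictly positive quadratic, so $|\phi\kappa_a'|\le C\kappa_a$. It follows that
$$4v\langle\phi^4\rangle+r\langle\phi^2\rangle-h\langle\phi\rangle\le CTn_\Lambda .$$
This bounds $\langle\phi^4\rangle$, and with it $\langle\kappa_a\rangle$. A cubic counterterm in (2) would not affect the argument.

Above threshold, $\kappa_a(\phi_0)<0$ for some constant $\phi_0$. For all fields $\phi$ near $\phi_0$, the integral over ${\bf u}^a$ diverges. ∎

Summing (9) over $q$ gives $\langle({\bf u}^a)^2\rangle\asymp\ln L$ in 2D, and a bounded variance for $d>2$. This excludes the $(\ln L)^{2/3}$ law. The one-loop thresholds $(\sqrt{240}-12)/2$ and $(\sqrt{60}-6)/2$ of Ref. [3] are replaced by $4$ and $2$, and no instability appears at a finite length.

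The discrepancy can be located. Section V of Ref. [3] starts from $\partial\langle\phi^2\rangle/\partial T\sim\ln|t|$, with $t=(T-T_c)/T_c$, and concludes that $\langle\phi^2\rangle\sim\ln|t|$. Integration gives instead a constant plus a term $t\ln|t|$. The one-loop corrections to the moduli are proportional to $\langle\phi^2\rangle$, and are therefore finite.

### B. An exactly solvable elastic sheet

Take the 2D Lamé lattice with uniform $\mu$ and with local longitudinal modulus
$$\lambda_x+2\mu=\tilde\lambda_x=\tilde\lambda\exp\big[\bar gS_x+gS_x(S_{x+\hat1}+S_{x+\hat2})\big].$$
The couplings $g,\bar g$ are arbitrary; we do not need $\gamma<1$ here.

**Theorem 2.** *Up to a factor bounded above and below uniformly in $L$, the spin distribution is that of the nearest-neighbor Ising model with $J'=J-g/2$ and $h'=h-\bar g/2$. Suppose this model is ferromagnetic with a unique Gibbs state $\langle\cdot\rangle_I$, as it is at its critical point. Then the renormalized modulus and the variance satisfy*
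$$\frac1{\tilde\lambda_R}=\Big\langle\frac1{\tilde\lambda_x}\Big\rangle_I,\qquad \lim_{L\to\infty}\frac{\langle{\bf u}^2\rangle}{\ln L}=\frac T{2\pi}\Big(\frac1\mu+\frac1{\tilde\lambda_R}\Big). \tag{10}$$

*Proof.* Put $k_i=2\sin(q_i/2)$ and $v_i=e^{-iq_i/2}u_{i,q}$. Up to a phase in each off-diagonal entry, the Fourier transform of $Du$ is $\frac i2(k_iv_j+k_jv_i)$. Let $v^T$ be the part of $v$ normal to $k$, and let $\theta_x={\rm tr}\,\mathsf e_x$. For an imposed strain $\xi^0$ with trace $\theta_0$, the elastic energy is
$$N\mu(\xi^0_{ij}\xi^0_{ij}-\theta_0^2)+\frac\mu2\sum_qk^2|v^T|^2+\frac12\sum_x\tilde\lambda_x\theta_x^2 .$$
The field $\theta$ is independent of $v^T$, and its only constraint is $\bar\theta=\theta_0$. With $\chi_x=1/\tilde\lambda_x$, the integral over $\theta$ is proportional to
$$\bar\chi^{-1/2}\exp\Big(-\frac{N\theta_0^2}{2T\bar\chi}\Big)\prod_x\tilde\lambda_x^{-1/2}. \tag{11}$$
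The product shifts $J$ and $h$, and $\bar\chi^{-1/2}$ is the bounded factor. In a unique Gibbs state, $\bar\chi\to\langle\chi\rangle_I$ in probability. This gives $\tilde\lambda_R$.

At fixed spins and zero strain, the variance of $\theta_q$ is $T(\bar\chi-|\chi_q|^2/\bar\chi)$, where $\chi_q=N^{-1}\sum_x\chi_xe^{-iqx}$. Since $\sum_q|\chi_q|^2\le C$ and $k^2\ge c/N$, the second term contributes $O(1)$ to $\langle{\bf u}^2\rangle$. Finally, $N^{-1}\sum_{q\ne0}k^{-2}=(2\pi)^{-1}\ln L+O(1)$. ∎

For a fixed microstructure, the harmonic mean in (10) is Hill's formula [15]. The additional point here is that the phonon determinant is local, so the thermal problem is solved too.

For symmetric coupling ($\bar g=h=0$), the critical nearest-neighbor and diagonal correlations are $1/\sqrt2$ and $2/\pi$ [16]. Hence, at the critical point,
$$\tilde\lambda/\tilde\lambda_R=\cosh^2g-\sqrt2\,\sinh g\cosh g+\tfrac2\pi\sinh^2g .$$
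This is a case in which Ref. [3] predicts a divergent modulus.

For $g=0$ and $\bar g>0$,
$$\tilde\lambda/\tilde\lambda_R=\cosh\bar g-m\sinh\bar g .$$
In the ordered phase at $h'\to0^\pm$, $m=\pm(1-\sinh^{-4}2J)^{1/8}$ [16]. On the critical isotherm, $|m|\asymp|h'|^{1/15}$ [17]. The modulus therefore has cusps with exponents $1/8$ and $1/15$.

The nonlinear response at the critical point follows from (11). With $s=\theta_0^2/2T$, the non-Hookean part of the free energy per site is $-T\Phi(s)$, where
$$\Phi(s)=\lim N^{-1}\ln\big\langle e^{-sN(1/\bar\chi-\tilde\lambda_R)}\big\rangle_I .$$
The quantity $1/\bar\chi-\tilde\lambda_R$ lies between $c\bar S$ and $C\bar S$. So $\Phi(s)$ lies between the increments of $N^{-1}\ln Z$ of the critical Ising model in fields $cs$ and $Cs$. By Ref. [17], $\Phi\asymp s^{16/15}$. Since $\Phi$ is convex, $\Phi'\asymp s^{1/15}$. The ratio of stress to strain is thus lowered by an amount $\asymp|\theta_0|^{2/15}$.

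### C. The amplitude in a general pure phase

**Theorem 3.** *For any model (3), suppose that the spin distribution converges to an ergodic state $\nu$. Then $\langle\mathsf C(S)\rangle$ converges to a tensor $\mathsf C_\nu$, with $1-\gamma\le\mathsf C_\nu\le1+\gamma$. As $q\to0$ and $L\to\infty$ in any manner,*
$$\langle u_qu_q^\dagger\rangle=[1+o(1)]\;T\,[\hat D^\dagger(q)\mathsf C_\nu\hat D(q)]^{-1}. \tag{12}$$
*In 2D, $\langle{\bf u}^2\rangle=[A+o(1)]\ln L$, with*
$$A=\frac T{4\pi^2}\int_0^{2\pi}d\vartheta\;{\rm tr}\,\mathsf K(\vartheta)^{-1}.$$
*Here $\mathsf K(\vartheta)$ is the limit of $q^{-2}\hat D^\dagger\mathsf C_\nu\hat D$ as $q\to0$ in the direction $\vartheta$.*

This is a finite-volume, vector version of the homogenization used in Refs. [10,11,18]. We prove it in Appendix B, because the construction is needed for the main theorem.

## VI. First order and continuous transitions

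Call $(J_c,h_c)$ a *continuity point* if the infinite-volume magnetization $m(J_c,h)$ is continuous in $h$ at $h_c$. The critical point of a continuous transition is such a point. For $h<h'$ at equal $J$ and $L$, let $\Delta m$ and $\Delta Y$ be the increments of $m$ and $Y$.

**Theorem 4.** *Let $d\ge2$. There are $\gamma_0,C_0>0$, depending only on $d$ and the bare moduli, such that the following holds for every selective coupling with $\gamma\le\gamma_0$.*

*(i) For all $J\ge0$, all $h<h'$ and all $L$,*
$$C^{-1}(\Delta m)^{1+\alpha}\le\Delta Y\le C(\Delta m)^{1-\alpha} \tag{13}$$
*with $\alpha=C_0\gamma<1$.*

*(ii) For every $\alpha>0$, each continuity point has a neighborhood in the $(J,h)$ plane in which (13) holds for all large $L$.*

*(iii) Suppose that, at a continuity point, $\omega(\eta)\equiv m(h_c)-m(h_c-\eta)=\eta^{1/\delta+o(1)}$ as $\eta\downarrow0$. Then the stress $\sigma=\partial f/\partial\varepsilon$ at this point, where $f$ is the infinite-volume free energy per site, satisfies*
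$$\sigma/\varepsilon=Y_c-|\varepsilon|^{2/\delta+o(1)}\qquad(\varepsilon\to0).$$

*The constants in (13) are uniform in the unit strain $\xi$.*

The proof rests on the following estimate, proved in Appendix D. It says that the local strain is rarely very large or very small.

**Lemma 2.** *Under the hypotheses of Theorem 4,*
$$\big\langle\,\overline{|E|^p+|E|^{-p}}\,\big\rangle\le C \tag{14}$$
*holds for $p=2/(C_0\gamma)$ and all $J,h,L$. For every finite $p$, it holds in a neighborhood of each continuity point for all large $L$.*

*Proof of (i) and (ii).* Couple $P_h$ and $P_{h'}$ so that $S\le S'$. Let $\mathbb E$ denote the average over this coupling and over a uniformly chosen site $x$. Let $\mathcal D$ be the event $S_x\ne S_x'$, which has probability $\Delta m/2$.

By (4), $\Delta b_x\ge2\gamma_1{\bf 1}_{\mathcal D}$. Also, $\Delta b_x\ne0$ has probability at most $C\Delta m$. The upper bound in (7) and Hölder's inequality give
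$$\Delta Y\le C(\Delta m)^{1-2/p}\,(\mathbb E|E|^p)^{2/p}.$$
Hölder's inequality also gives
$$\Delta m/2\le\big(\mathbb E\,{\bf 1}_{\mathcal D}|E'|^2\big)^{p/(p+2)}\big(\mathbb E|E'|^{-p}\big)^{2/(p+2)} .$$
The lower bound in (7) then yields
$$\Delta Y\ge2\gamma_1(\Delta m/2)^{1+2/p}\,(\mathbb E|E'|^{-p})^{-2/p}.$$
Apply Lemma 2 with $p=2/\alpha$. ∎

*Proof of (iii).* By (6), $f(\varepsilon)-f(0)=\frac12Y_c\varepsilon^2-T\Phi(s)$, where
$$\Phi(s)=\lim N^{-1}\ln\big\langle e^{-sN[Y(S)-Y]}\big\rangle .$$
Thus $\sigma/\varepsilon=Y_c-\Phi'(s)$. The function $\Phi$ is convex, nonnegative and vanishes at zero. Its one-sided derivatives therefore lie between $\Phi(s)/s$ and $\Phi(2s)/s$. It suffices to show that $\Phi(s)=s^{1+1/\delta+o(1)}$.

*Lower bound.* Use $P_{h_c-\eta}$ as a trial distribution in the Gibbs variational principle. The two relative entropies between $P_{h_c-\eta}$ and $P_{h_c}$ add up to $N\eta\,\omega(\eta)$, so each is at most this. By (ii),
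$$\Phi(s)\ge cs\,\omega(\eta)^{1+\alpha}-\eta\,\omega(\eta).$$
Take $\eta=s^{1+\alpha'}$, with $\alpha(1+\alpha')<\alpha'\delta$. The first term dominates as $s\to0$. Since $\alpha'$ and $\alpha$ can be arbitrarily small, $\Phi(s)\ge s^{1+1/\delta+o(1)}$.

*Upper bound.* A single spin flip can change $NY(S)$ by a large amount, so we truncate. For $\Theta\ge1$ define
$$G(S)=\min_{S'}\big[NY(S')+\Theta\,{\rm dist}(S,S')\big]\le NY(S),$$
where dist counts the sites at which two configurations differ. A spin flip changes $G$ by at most $\Theta$.

The function $G$ is increasing. Indeed, let $S\le\hat S$, and let $S'$ be optimal for $\hat S$. The sitewise minimum of $S$ and $S'$ is then a competitor for $S$ with no larger cost, because $Y(S)$ is increasing.

Put $w_y=C\sum_{|x-y|\le1}|E_x|^2$. Equation (8) gives $NY(S)-G(S)\le\sum_y(w_y-\Theta)_+$. By Lemma 2, for every $p$,
$$\langle NY(S)-G\rangle\le C_pN\Theta^{-p}. \tag{15}$$

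The function $\frac\Theta2\sum_xS_x-G$ is increasing. By Lemma 1, the distribution proportional to $e^{-sG}P_{h_c}$ therefore gives $G$ a mean at least as large as $P_{h_c-s\Theta/2}$ does. Convexity in $s$ now gives
$$\ln\langle e^{-sG}\rangle\le-s\langle G\rangle_{h_c-s\Theta/2}\le-s\langle G\rangle_{h_c}+\tfrac12Ns\Theta\,\omega(s\Theta/2).$$
The last step again uses that $\frac\Theta2\sum_xS_x-G$ is increasing. Together with (15),
$$\Phi(s)\le\tfrac12s\Theta\,\omega(s\Theta/2)+C_ps\,\Theta^{-p}.$$
Take $\Theta=s^{-\alpha'}$ with $\alpha'$ small, and then $p$ large. This gives $\Phi(s)\le s^{1+1/\delta+o(1)}$. ∎

## VII. Correspondence between the order of the transition and the elastic response

For weak selective coupling, in every $d\ge2$, Theorem 4 has the following consequences.

1. When a transition is crossed by varying $h$, every modulus $Y$ jumps if $m$ jumps, and none jumps if $m$ is continuous.
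2. If the jump in $m$ closes as $|t|^\beta$ at a critical point, the jump in $Y$ closes as $|t|^{\beta+o(1)}$.
3. If $|m-m_c|$ scales as $|h-h_c|^{1/\delta}$ on the critical isotherm, then $|Y-Y_c|=|h-h_c|^{1/\delta+o(1)}$.
4. At the critical point, the leading nonlinearity is a softening. For $\delta>1$ it is stronger than cubic, so the fourth-order elastic constant is infinite.
5. The state at a continuity point is ergodic (Appendix C), so Theorem 3 applies there. In 2D the order is ordinary QLRO. The amplitude $A$ is a smooth, strictly decreasing function of $\mathsf C_\nu$, and it has the same cusps as the moduli.

## VIII. Summary

We have shown that the ZTE theory of Refs. [3,4] has finite moduli and ordinary QLRO at its 2D critical point, and we have located its stability threshold exactly. For weak selective coupling, we have proved that the singularity of the moduli is that of the order parameter, and that the critical stress-strain relation has a correction with exponent $2/\delta$. The dilational model realizes this behavior exactly at any coupling strength.

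Several questions remain open. We have not proved that the transition remains continuous, with Ising exponents, when the shear modulus depends on the spins. Theorem 4 requires weak coupling and condition (4), whereas Theorems 1–3 require neither. We have not treated the marginal values $\Gamma_1=4$ and $\Gamma_2=2$. Like the working functional of Ref. [3], our models omit dislocations and geometric nonlinearities.

## Appendix A: Glossary

* $b_x$, $\gamma$: spin-dependent part of the local moduli, and its bound [Eq. (3)].
* $\Pi$, $E$: projection onto compatible strains, and equilibrium strain at fixed spins [Eq. (5)].
* $\mathsf C(S)$, $Y(S)$: effective modulus tensor, and its value along $\xi$ [Sec. IV].
* $F$, $\rho$: quasilocal approximation to the map $\xi\mapsto E$, and its residual [Eq. (17)].
* $g_Q$, $\|g\|_Q$: mean and root mean square of a field $g$ over a cube $Q$.

## Appendix B: Quasilocal approximation and proof of Theorem 3

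We extend all fields periodically to $\mathbb Z^d$. The symbol of $\Pi$ is $\hat\Pi=\hat D(\hat D^\dagger\hat D)^{-1}\hat D^\dagger$, with $\hat\Pi(0)=0$. Its derivatives of order $n$ are $O(|q|^{-n})$.

Split $(e^{iq_i}-1)\hat\Pi$ smoothly into shells $|q|\sim2^{-j}$. Integration by parts bounds the kernel of each piece by $C2^{-j(d+1)}(1+2^{-j}|x|)^{-d-2}$. Summing over $j$, the lattice gradient of the kernel of $\Pi$ obeys
$$|\nabla\Pi(x)|\le C(1+|x|)^{-d-1}. \tag{16}$$
Periodization gives the same bound on the torus.

Let $M_\ell$ be the local average with symbol $\prod_i[\sin(\ell q_i/2)/(\ell\sin(q_i/2))]^2$, and put $\Pi_\ell=\Pi(1-M_\ell)$. Then $\|\Pi_\ell\|\le1$. The operator $1-M_\ell$ is a finite sum of shifted gradients. By (16), the kernel of $\Pi_\ell$ is therefore absolutely summable, and its sum is zero.

Define the matrix field $F=\sum_{n=0}^\ell(-\Pi_\ell b)^n1$, and let $F^-$ be the same sum without its last term. Both are independent of $L$. Both are continuous functions of the spin configuration, that is, uniform limits of local functions. They satisfy $F=1-\Pi_\ell bF^-$, so $\bar F=1$.

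In $L^2(\nu)$, the spectral theorem for translations gives $\|\Pi_\ell\|\le1$ and shows that $\Pi_\ell$ converges strongly as $\ell\to\infty$. By ergodicity, $M_\ell$ converges strongly to the expectation. The $n$th term of $F$ has norm at most $C\gamma^n$. Hence $F$ and $F^-$ converge to a common limit $F^\infty$, and $\nu(|F|^2)\le C$ uniformly in $\ell$.

Set $\mathsf C_\nu=1+\nu(bF^\infty)$. Since $\Pi$ annihilates constants,
$$F=1-\Pi bF+\Pi\rho,\qquad \rho=b(F-F^-)+M_\ell bF^--(\mathsf C_\nu-1). \tag{17}$$
The residual $\rho$ is continuous, and $\nu(|\rho|^2)\to0$ as $\ell\to\infty$.

*Proof of Theorem 3.* Write $\|\cdot\|$ for the root mean square over the torus. By (5) and (17), $\|E-F\xi\|\le C\|\rho\|$. Also $\overline{bF}=\mathsf C_\nu-1+\bar\rho$. Thus $|\mathsf C(S)-\mathsf C_\nu|\le C\|\rho\|$. Now let $L\to\infty$, so that $\langle\|\rho\|^2\rangle\to\nu(|\rho|^2)$, and then let $\ell\to\infty$. This proves that $\langle\mathsf C(S)\rangle\to\mathsf C_\nu$. The bounds on $\mathsf C_\nu$ are inherited from $\mathsf C(S)$.

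At fixed spins, the covariance of $Du$ is $T(1+\Pi b)^{-1}\Pi$. Take $w=ze^{iqx}$, with $z$ a unit vector in the range of $\hat\Pi(q)$. The kernels of $\Pi_\ell$ and $M_\ell$ are summable. Moving $e^{iqx}$ through them therefore costs $o(1)$ as $q\to0$ at fixed $\ell$, uniformly in $S$ and $L$. The computation leading to (17) gives
$$(1+\Pi b)(Fw)=\Pi\mathsf C_\nu w+\Pi(\rho w)+o(1).$$
Apply $(1+\Pi b)^{-1}$ and take the Fourier coefficient at $q$. The left side gives $\bar Fz=z$. Hence, on the range of $\hat\Pi(q)$, the diagonal Fourier block of $(1+\Pi b)^{-1}\Pi$ equals
$$(\hat\Pi\mathsf C_\nu\hat\Pi)^{-1}+O(\|\rho\|)+o(1).$$
Averaging over the spins and then letting $\ell\to\infty$ proves (12). Modes with $|q|$ above any fixed value contribute $O(1)$ to $\langle{\bf u}^2\rangle$. Summing (12) over the remaining modes gives $A$. ∎

## Appendix C: Large deviations at a continuity point

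**Lemma 3.** *Let the coupling be selective, and let $\nu$ be the limiting spin state at a continuity point. For every continuous function $O$ of the spins and every $\zeta>0$, there is a neighborhood of this point in which, for all large $L$,*
$$P\big(|O_Q-\nu(O)|>\zeta\big)\le Ce^{-c|Q|}$$
*for all cubes $Q$ of side $2^k\le L$. In particular, $\nu$ is ergodic.*

*Proof.* Linear combinations of increasing local functions are uniformly dense, so we may take $O$ increasing and local. Let $O_x$ be its translates. Choose $C_O$ so that both functions $\sum_x(C_OS_x\pm O_x)$ are increasing.

Multiply $P$ at $(J_c,h_c)$ by $\exp(\pm\tau\sum_xO_x)$, with $\tau>0$, and normalize. By Lemma 1, the result lies stochastically between $P_{h_c-C_O\tau}$ and $P_{h_c+C_O\tau}$. The mean of $O$ therefore changes by at most
$$C_O\,[m(h_c+C_O\tau)-m(h_c-C_O\tau)].$$
By continuity of $m$, we can fix $\tau$ so that the new mean is within $\zeta/4$ of $\nu(O)$ for all large $L$. By convexity in $\tau$,
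$$\psi_\pm\equiv N^{-1}\ln\big\langle e^{\pm\tau\sum_x[O_x-\nu(O)]}\big\rangle\le\tau\zeta/4 .$$
Changing $(J,h)$ changes $\psi_\pm$ by at most $2(d|J-J_c|+|h-h_c|)$. So $\psi_\pm\le\tau\zeta/2$ in a neighborhood.

Now tile the torus by translates of $Q$. The FKG inequality gives
$$\big\langle e^{\pm\tau|Q|[O_Q-\nu(O)]}\big\rangle^{N/|Q|}\le e^{N\psi_\pm}.$$
Markov's inequality gives the claimed bound, with $c=\tau\zeta/2$. The bound passes to $\nu$. Spatial averages under $\nu$ thus converge to constants, which is ergodicity. ∎

## Appendix D: Proof of Lemma 2

The argument combines comparison with corrected affine fields, familiar from homogenization theory [19], with a John-Nirenberg stopping argument [20]. Its only probabilistic input is Lemma 3.

For a site $x$ and $k\ge0$, let $B_k=x+[-2^k,2^k)^d$. Write $[g]_k$ and $\|g\|_k$ for the mean and root mean square of $g$ over $B_k$. Once $2^{k+1}\ge L$, these are averages over the torus. We have
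$$\|\Pi g-[\Pi g]_k\|_k\le C\sum_{j\ge1}2^{-j}\|g\|_{k+j}. \tag{18}$$
To see this, use $\|\Pi\|\le1$ for the part of $g$ in $B_{k+1}$. For $j\ge2$, the part in $B_{k+j}\setminus B_{k+j-1}$ produces a field whose oscillation over $B_k$ is at most $C2^{-j}\|g\|_{k+j}$, by (16).

### 1. Flatness in every configuration

Put $n_k=\|E\|_k$ and $o_k=\|E-[E]_k\|_k$. We claim that, for small $\gamma$ and all $k\ge0$,
$$n_{k+1}\le\tfrac54n_k,\qquad o_k\le C\gamma n_k . \tag{19}$$
For large $k$, $n_k$ is constant and at least 1. Suppose the first inequality holds at all scales $\ge k$. Then (5) and (18) give
$$o_k\le C\gamma\,n_k\sum_{j\ge1}(5/8)^j .$$
Moreover, $n_{k-1}\ge n_k-(1+2^{d/2})o_k\ge\frac45n_k$ for small $\gamma$. Downward induction proves (19).

A dyadic cube $Q$ of side $2^k$ containing $x$ lies in $B_k$ and fills a fraction $2^{-d}$ of it. Therefore
$$\tfrac12n_k\le|E_Q|\le2n_k,\qquad \|E-E_Q\|_Q\le C\gamma|E_Q| . \tag{20}$$

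### 2. From flatness to moments

Suppose a field $g$ has $|\bar g|=1$ and satisfies $\|g-g_Q\|_Q\le\zeta|g_Q|$ for all dyadic cubes, with $\zeta$ small. We claim that
$$\overline{|g|^p+|g|^{-p}}\le C\qquad\text{for }0<p\le c/\zeta . \tag{21}$$

Inside a cube $Q$, select the maximal dyadic subcubes $Q'$ with $|g_{Q'}-g_Q|>2\zeta|g_Q|$. By Chebyshev's inequality, they fill at most a quarter of $Q$. The parent of $Q'$ was not selected, and the hypothesis applied to the parent gives $|g_{Q'}-g_Q|\le C\zeta|g_Q|$. At sites outside the selected cubes, $|g-g_Q|\le2\zeta|g_Q|$.

Start from the whole torus and repeat the selection inside each $Q'$. After $n$ steps, the fraction of sites with $\big|\ln|g|\big|>C\zeta n$ is at most $4^{-n}$. This proves (21).

Equations (20) and (21) prove the first statement of Lemma 2.

### 3. Improved flatness at large scales

Fix a continuity point and a small $\zeta>0$. Choose $\ell$ in Appendix B so that $\nu(|\rho|^2)\le\zeta^2/2$.

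Recall that $F-1=-\Pi_\ell bF^-$, where $bF^-$ is bounded and the kernel of $\Pi_\ell$ is summable with sum zero. So there is a $k_0$ such that, in every configuration, the mean of $F$ over any cube of side at least $2^{k_0}$ is within $\zeta$ of the identity.

For $2^{k_0}\le2^k\le L$, let $\mathcal E_k$ be the event that $\|\rho\|_j\le\zeta$ and $\|F\|_j\le C$ for all $j\ge k$. This constant $C$ is independent of $\zeta$ and $\ell$, and so are the constants in (23) and (24). Apply Lemma 3 to $|\rho|^2$ and $|F|^2$, and sum over the distinct scales. In a neighborhood of the continuity point and for large $L$,
$$P(\mathcal E_k\text{ fails})\le C_\zeta\exp(-c_\zeta2^{kd}). \tag{22}$$

Assume $\mathcal E_k$. For $j\ge k$ define
$$z_j=[F]_j^{-1}[E]_j,\qquad W_j=E-Fz_j,\qquad X_j=\|W_j\|_j .$$
Then $[W_j]_j=0$ and $|z_j|\le2n_j$. Since $[W_{j+1}]_j=[F]_j(z_j-z_{j+1})$, we have $|z_j-z_{j+1}|\le CX_{j+1}$. Consequently $\|W_j\|_{j+i}\le C\sum_{l=1}^iX_{j+l}$.

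Equations (5) and (17) give $W_j=\xi-z_j-\Pi(bW_j+\rho z_j)$. Applying (18),
$$X_j\le C\gamma\sum_{l\ge1}2^{-l}X_{j+l}+C\zeta n_j . \tag{23}$$
Let $\Xi=\sup_{j\ge k}X_j/n_j$, which is finite on the torus. By (19) and (23), $\Xi\le C\gamma\,\Xi+C\zeta$. For $\gamma\le\gamma_0$, with $\gamma_0$ independent of $\zeta$, this gives $\Xi\le C\zeta$.

Let a tilde denote averaging over the dyadic cubes of side $2^{k_0}$. Then $\tilde E-z_k=\tilde W_k+(\tilde F-1)z_k$. By (20), the dyadic cube $Q\ni x$ of side $2^k$ satisfies
$$\|\tilde E-E_Q\|_Q\le\|\tilde E-z_k\|_Q\le C_1\zeta|E_Q| . \tag{24}$$

### 4. Conclusion

Call a dyadic cube of side larger than $2^{k_0}$ *bad* if $\|\tilde E-E_Q\|_Q>C_1\zeta|E_Q|$. Let $Q^*(x)$ be the largest bad cube containing $x$. If there is none, let it be the dyadic cube of side $2^{k_0}$ containing $x$. These cubes partition the torus. By (22) and (24), the side $R(x)$ of $Q^*(x)$ has moments of all orders, bounded uniformly in $L$.

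Put $E^*(x)=E_{Q^*(x)}$. A dyadic cube $Q$ either lies inside some $Q^*$, where $E^*$ is constant, or is a union of several of them. In the second case $Q$ is not bad, and averaging can only reduce the oscillation:
$$\|E^*-E_Q\|_Q\le\|\tilde E-E_Q\|_Q\le C_1\zeta|E_Q| .$$
So (21) applies to $E^*$ in every configuration, for exponents up to $c/\zeta$.

By (20), $|E_Q|$ changes by at most a factor of 2 from a cube to any of its children. Hence $R^{-1}\le|E|/|E^*|\le R$. The Cauchy-Schwarz inequality gives
$$\big\langle\overline{|E|^{\pm p}}\big\rangle\le\big\langle\overline{|E^*|^{\pm2p}}\big\rangle^{1/2}\big\langle\overline{R^{2p}}\big\rangle^{1/2}\le C_\zeta$$
whenever $2p\le c/\zeta$. Since $\zeta$ is arbitrary, Lemma 2 follows. ∎
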